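\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Scr}{Scr}
\DeclareMathOperator{\Res}{Res}
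\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}

\title[Convergence and screening currents for extensions]{Convergence and screening currents for extensions of modules over a simple vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first cohomology of a vertex algebra $V$ with coefficients in the Huang--Qi bimodule $\HH_N(W_1,W_2)$ classifies those extensions of $W_1$ by $W_2$ that satisfy certain convergence conditions. We prove that every extension satisfies them when $V$ is a simple self-contragredient vertex operator algebra of CFT type and $W_1$, $W_1'$, $W_2$ are $C_1$-cofinite. No semisimple subalgebra is needed. If $V$ is also $C_2$-cofinite, this covers all modules. We then identify $\Ext^1(W_1,W_2)$ with the space of screening currents in $W_2\bt W_1'$ modulo total derivatives. As an application, the grading-restricted modules of the simple affine vertex operator algebra $L_k(\g)$ are completely reducible whenever $k+h^\vee>0$, whether or not $k$ is admissible. We also show by an example that the convergence conditions can fail for a general grading-restricted vertex algebra.
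\end{abstract}

\maketitle

\section{Introduction}

For an associative algebra $A$, the extensions of a module $M_1$ by a module $M_2$ are classified by the first Hochschild cohomology of $A$ with coefficients in $\Hom_\C(M_1,M_2)$. One chooses any linear section of an extension and measures its failure to commute with $A$. For a vertex operator algebra (VOA hereafter) this first step is already a problem. Cochains are required to have rational correlation functions, and an arbitrary section gives no reason to expect them.

The cohomology in question was introduced by Huang \cite{H-Coh}, and extended by Qi \cite{Q-Coh} to meromorphic open-string vertex algebras and their bimodules. Huang and Qi \cite{HQ} constructed a bimodule $\HH_N(W_1,W_2)$ that plays the role of $\Hom_\C(M_1,M_2)$. They used it to prove a cohomological criterion for the complete reducibility of modules satisfying two convergence conditions, the composability condition and the $N$-weight-degree condition. Qi \cite{Q} then showed that $\widehat H^1(V,\HH_N(W_1,W_2))$ classifies the set $\Ext^1_N(W_1,W_2)$ of extensions satisfying these conditions.

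To apply either result, one has to know that the extensions of interest satisfy the conditions. This is among the convergence problems discussed in \cite[Section 8]{H-Conv}. In \cite{HQ} and \cite{Q} the conditions are verified when $V$ contains a subalgebra whose modules are completely reducible and whose intertwining operators are associative. In \cite{Q} they are also verified, by direct computation, for certain subquotients of sums of Virasoro Verma modules. The first method needs complete reducibility for a subalgebra as an input. It therefore says little about logarithmic theories, or about a VOA whose rationality one is trying to establish.

In this paper we solve the convergence problem for a large class of VOAs with no such input. Let $V$ be simple, self-contragredient and of CFT type. Let $W_1$, its contragredient $W_1'$, and $W_2$ be $C_1$-cofinite. Our main result, Theorem \ref{main}, says that every extension of $W_1$ by $W_2$ satisfies both conditions, for an explicit range of $N$. Hence
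$$\Ext^1(W_1,W_2)\simeq \widehat H^1(V,\HH_N(W_1,W_2)).$$
If $V$ is moreover $C_2$-cofinite, then a single $N$ works for all modules, and the convergence hypotheses in \cite{HQ} and \cite{Q} can simply be deleted.

The proof also determines these spaces. Call a vector of weight one in a module a screening current if its zero mode annihilates $V$. In Theorem \ref{Ext-Scr} we show that
$$\Ext^1(W_1,W_2)\simeq\frac{\{\text{screening currents in }W_2\bt W_1'\}}{L(-1)\,(W_2\bt W_1')_{[0]}}.$$
Screening currents have been used before to construct indecomposable modules, notably by Adamovi\'c and Milas \cite{AM}. The formula says that they account for all extensions. It may be compared with the upper bound by fusion rules in \cite{Q}, which requires a subalgebra as above. A different description of $\Ext^1$, by chiral homology, is given in \cite{CvEGH}.

One of the aims stated in \cite{Q} is to study affine VOAs at nonadmissible levels. In Theorem \ref{affine} we prove that for every simple Lie algebra $\g$ and every level $k$ with $k+h^\vee>0$, all grading-restricted generalized $L_k(\g)$-modules are completely reducible. For admissible $k$ this follows from a theorem of Arakawa \cite{A}. For nonadmissible rational $k$, the earlier results known to us treat particular families of levels, using minimal $W$-algebras or explicit singular vectors; see \cite{AKMPP}, \cite{CY} and \cite{APV}.

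Some hypothesis is needed in the main theorem. In Theorem \ref{failure} we give a grading-restricted vertex algebra with two generators, and an extension of a cyclic module for it, for which the composability condition fails with every graded section.

The idea behind the main theorem is to take as the section a single mode of an intertwining operator. Its commutator with a vertex operator is then a finite sum of local fields, so convergence follows from the Jacobi identity. We produce the intertwining operator by showing that $W_1$ is a rigid object in Huang's tensor category of $C_1$-cofinite modules \cite{H-C1}. For this we compare $n!$ braids with an exponential bound. That idea is due to Etingof and Penneys \cite{EP}. McRae \cite{Mc} has proved rigidity for pivotal braided r-categories of moderate growth, with applications to VOAs. Our Theorem \ref{rigid} should be regarded as a version of their results, and we claim no priority for it. We include a full proof because our category is not assumed to be abelian or closed under contragredients.

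The paper is organized as follows. Section 2 recalls the convergence conditions and the tensor product. Section 3 constructs duals. Section 4 proves the main theorem. Section 5 describes extensions by screening currents. Section 6 treats affine VOAs. Section 7 gives the example where convergence fails.

\section{Preliminaries}

\subsection{Vertex operator algebras and their modules}
We refer to \cite{LL} for the basic theory. Except in Section \ref{sec-failure}, $V$ is a VOA that is simple, isomorphic to its contragredient $V'$, and of CFT type, that is, $V=\coprod_{n\ge0}V_{(n)}$ with $V_{(0)}=\C\one$. We write $Y(v,x)=\sum_n v_nx^{-n-1}$.

A \emph{module} is a weak $V$-module $W=\coprod_{h\in\C}W_{[h]}$, where the $W_{[h]}$ are the generalized eigenspaces of $L(0)$, are finite-dimensional, and vanish when $\operatorname{Re}h$ is sufficiently negative. Such a $W$ is a left module in the sense of \cite{Q}, the grading operator being the semisimple part of $L(0)$. An extension of two modules in the sense of \cite{Q} is again a module. So there is no ambiguity in the space $\Ext^1(W_1,W_2)$ of equivalence classes of exact sequences
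\begin{equation}\label{ext}
0\longrightarrow W_2\longrightarrow U\stackrel{p}{\longrightarrow}W_1\longrightarrow0.
\end{equation}

If a vector $w$ in a module satisfies $L(-1)w=0$, then $v\mapsto v_{-1}w$ is a homomorphism from $V$ sending $\one$ to $w$ \cite{L1}. In particular $w$ has weight $0$.

Let $C_1(W)$ be the span of the vectors $v_{-1}w$ with $\wt v>0$ and $w\in W$, and put $c(W)=\dim W/C_1(W)$. The module $W$ is \emph{$C_1$-cofinite} if $c(W)<\infty$. We denote the category of such modules by $\K$. It is closed under quotients and extensions. Any graded complement of $C_1(W)$ generates $W$. So objects of $\K$ are finitely generated, and $c(W)>0$ if $W\ne0$.

\subsection{The convergence conditions}
A series $\phi(\zeta)=\sum_j\phi_j\zeta^j$ in $\Hom_\C(W_1,W_2((\zeta)))$ has \emph{weight} $n\in\Z$ if each $\phi_j$ raises weights by $n+j$.

\begin{defn}[\cite{HQ}, \cite{Q}]\label{HN}
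Let $N\in\Z$. The space $\HH_N(W_1,W_2)$ is spanned by the homogeneous series $\phi$ that satisfy the following conditions for all $k,l\in\N$, homogeneous $v_1,\dots,v_{k+l}\in V$, $w_1\in W_1$ and $w_2'\in W_2'$.
\begin{enumerate}
\item The \emph{composability condition}. The series
\begin{equation}\label{corr}
\langle w_2',Y(v_1,z_1)\cdots Y(v_k,z_k)\,\phi(\zeta)\,Y(v_{k+1},z_{k+1})\cdots Y(v_{k+l},z_{k+l})w_1\rangle
\end{equation}
converges absolutely to a rational function $f$ for $|z_1|>\dots>|z_k|>|\zeta|>|z_{k+1}|>\dots>|z_{k+l}|>0$. Moreover,
\begin{equation}\label{poles}
\zeta^m\prod_i z_i^{r_i}\prod_i(z_i-\zeta)^{s_i}\prod_{i<j}(z_i-z_j)^{p_{ij}}\cdot f
\end{equation}
is a polynomial, equal to $\langle w_2',g\rangle$ for some $g\in W_2[[z_1,\dots,z_{k+l},\zeta]]$ independent of $w_2'$. For the given $\phi$, the natural numbers $m$, $r_i$, $s_i$, $p_{ij}$ depend only on $w_1$, on $(v_i,w_1)$, on $v_i$, and on $(v_i,v_j)$, respectively.
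\item The \emph{$N$-weight-degree condition}. Expand $f$ in the differences $z_i-z_{k+l}$ and $\zeta-z_{k+l}$, in the region where they are smaller than $z_{k+l}$ and decrease in the order in which the variables occur in \eqref{corr}. Then every monomial has total degree at least $N-\sum_i\wt v_i-\wt\phi$ in these differences.
\end{enumerate}
\end{defn}

\begin{rema}\label{order}
Let $\ord f$ be the order of $f$ along the locus where all variables coincide. This is the order at $t=0$ after the substitution $z_i=z+ty_i$, $\zeta=z+ty$, with $z,y_i,y$ generic. It equals the lowest total degree in any expansion of $f$ in differences of the variables, whichever variable is used as the center and however the differences are ordered. So Condition (2) says that
$$\ord f\ge N-\sum_i\wt v_i-\wt\phi.$$

Multiplication by $\zeta^{-1}$ and differentiation in $\zeta$ both raise the weight of $\phi$ by one. They increase $m$ and $s_i$ by at most one, and lower $\ord f$ by at most one. Hence both preserve $\HH_N(W_1,W_2)$.
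\end{rema}

For an extension \eqref{ext} and a weight-preserving linear map $\psi:W_1\to U$ with $p\psi=1$, set
$$F_\psi(v,\zeta)=Y_U(v,\zeta)\psi-\psi Y_{W_1}(v,\zeta)\in\Hom_\C(W_1,W_2((\zeta))).$$
This is the map $\pi_2Y_U(v,\zeta)\psi$ of \cite{Q}, where $\pi_2=1-\psi p$.

\begin{defn}
The subset $\Ext^1_N(W_1,W_2)\subseteq\Ext^1(W_1,W_2)$ consists of the extensions having such a section $\psi$ with $F_\psi(v,\zeta)\in\HH_N(W_1,W_2)$ for all $v\in V$.
\end{defn}

The space $\HH_N(W_1,W_2)$ is a $V$-bimodule \cite{HQ}. Its first cohomology is the space of grading-preserving derivations modulo inner ones. We use the following result only for $N\le 0$.

\begin{thm}[{\cite[Section 3.5]{Q}}]\label{Qi}
The assignment $U\mapsto[F_\psi]$ is a bijection from $\Ext^1_N(W_1,W_2)$ to $\widehat H^1(V,\HH_N(W_1,W_2))$.
\end{thm}

\subsection{Tensor products of $C_1$-cofinite modules}
Intertwining operators are allowed to be logarithmic \cite{HLZ}. Huang \cite{H-C1} proved that $\K$ is a vertex tensor category, without assuming that it is closed under contragredients. We need only the following part of his theorem.

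\begin{thm}[\cite{H-C1}]\label{Huang}
The category $\K$ is a $\C$-linear braided monoidal category with unit $V$. For $A,B\in\K$ there is an intertwining operator $\Y_\bt$ of type $\binom{A\bt B}{A\,B}$, natural in $A$ and $B$, whose coefficients span $A\bt B$. Every intertwining operator of type $\binom{C}{A\,B}$ with $C\in\K$ equals $f\circ\Y_\bt$ for a unique homomorphism $f:A\bt B\to C$. The unit isomorphisms are given by
\begin{equation}\label{units}
\Y_\bt(v,x)w\mapsto Y(v,x)w,\qquad \Y_\bt(w,x)v\mapsto e^{xL(-1)}Y(v,-x)w.
\end{equation}
\end{thm}

Since $\K$ is closed under quotients, the universal property shows that $\bt$ is right exact in each variable. We denote the braiding by $R$. By coherence, we omit associativity and unit isomorphisms from compositions of morphisms.

The symmetries of intertwining operators \cite[Section 3]{HLZ} identify those of type $\binom{V'}{A\,B}$ with those of type $\binom{B'}{V\,A}$. Since $V\simeq V'$, we get an isomorphism
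\begin{equation}\label{duality}
\Hom_V(A\bt B,V)\simeq\Hom_V(A,B'),
\end{equation}
natural in $A,B\in\K$. If $X,X'\in\K$, let $\ev:X'\bt X\to V$ correspond to $1_{X'}$. Naturality of \eqref{duality} gives the following.

\begin{lemma}\label{nondeg}
Let $X,X',A\in\K$.
\begin{enumerate}
\item The map $u\mapsto\ev\circ(u\bt1_X)$ is a bijection from $\Hom_V(A,X')$ to $\Hom_V(A\bt X,V)$.
\item If $f:A\to X$ satisfies $\ev\circ(1_{X'}\bt f)=0$, then $f=0$.
\end{enumerate}
\end{lemma}

\section{Duals of $C_1$-cofinite modules}

\subsection{A dimension estimate}
The first inequality below goes back to Nahm \cite{N}.

\begin{lemma}\label{Nahm}
For $A,B\in\K$ we have $c(A\bt B)\le c(A)c(B)$ and $\dim\Hom_V(A,V)\le c(A)$.
\end{lemma}

\begin{proof}
Let $\theta$ be a linear functional on $A\bt B$ that vanishes on $C_1(A\bt B)$. It is supported on finitely many weight spaces, so we can define $\beta(a,b)=\langle\theta,\Y_\bt(a,1)b\rangle$, taking $\log1=0$.

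Let $\wt v>0$. Since $v_{-1-j}=(L(-1)^jv)_{-1}/j!$, the functional $\theta$ kills the image of $v_n$ for all $n<0$. The iterate and commutator formulas therefore give
$$\beta(v_{-1}a,b)=\sum_{j\ge0}\beta(a,v_jb),\qquad \beta(a,v_{-1}b)=-\sum_{j\ge0}(-1)^j\beta(v_ja,b).$$
Each term on the right has total weight smaller by at least one than the term on the left. By induction, $\beta$ is determined by its restriction to $A_0\times B_0$, where $A_0$ and $B_0$ are graded complements of $C_1(A)$ and $C_1(B)$.

If $\beta=0$, then by the $L(-1)$-derivative property all derivatives of $\langle\theta,\Y_\bt(a,z)b\rangle$ vanish at $z=1$. So $\theta$ kills all coefficients of $\Y_\bt$, and $\theta=0$. This proves the first inequality.

For $f:A\to V$, the coefficient of $\one$ in $f(a)$ is a functional on $A/C_1(A)$. If $f\ne0$, then $f$ is onto because $V$ is simple, so the functional is nonzero. This proves the second inequality.
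\end{proof}

\subsection{Construction of the coevaluation}

\begin{thm}\label{rigid}
Let $X,X'\in\K$. Then there is a homomorphism $\coev:V\to X\bt X'$ such that
\begin{equation}\label{snake}
(1_X\bt\ev)(\coev\bt1_X)=1_X,\qquad(\ev\bt1_{X'})(1_{X'}\bt\coev)=1_{X'}.
\end{equation}
\end{thm}

\begin{proof}
We may assume $X\ne0$. Write $X^n$ for the $n$-th tensor power. Define $\ev_n:(X')^n\bt X^n\to V$ by $\ev_1=\ev$ and $\ev_n=\ev\circ(1_{X'}\bt\ev_{n-1}\bt1_X)$. For $f\in\End_V(X^n)$ put
$$\langle f\rangle=\ev_n\circ(1\bt f)\in\Hom_V((X')^n\bt X^n,V).$$

\emph{Step 1: a relation among braids.} Let $\sigma_i\in\End_V(X^n)$ be the braiding of the factors $i$ and $i+1$. Put $\tau_j=\sigma_{n-1}\sigma_{n-2}\cdots\sigma_j$ for $j<n$, and $\tau_n=1$. Define a family $\Sigma_n$ of $n!$ endomorphisms of $X^n$ recursively. The family $\Sigma_1$ consists of $1_X$, and $\Sigma_n$ consists of the $(\gamma\bt1_X)\tau_j$ with $\gamma$ in $\Sigma_{n-1}$ and $1\le j\le n$.

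By Lemma \ref{Nahm}, the morphisms $\langle\gamma\rangle$ with $\gamma$ in $\Sigma_n$ lie in a space of dimension at most $(c(X)c(X'))^n$. So they are linearly dependent for large $n$. Fix the least such $n$. Since $\ev\neq0$, we have $n\ge2$. Write a nontrivial relation as
$$\Big\langle\sum_{i=1}^n(r_i\bt1_X)\tau_i\Big\rangle=0,$$
where each $r_i$ is a linear combination of members of $\Sigma_{n-1}$. Let $j$ be the largest index for which this combination is nontrivial. Put
$$Z=(X')^{n-1}\bt X^{n-1},\qquad B=\langle r_j\rangle:Z\to V.$$
By minimality of $n$, we have $B\ne0$. Since $V$ is simple, $B$ is surjective.

The braid relations give $\tau_i\sigma_{k+1}=\sigma_k\tau_i$ for $i\le k\le n-2$. Hence, for $i<j$,
$$\tau_i\tau_j^{-1}=(\sigma_{n-2}\cdots\sigma_{j-1})^{-1}\,\sigma_{n-1}\,(\sigma_{n-2}\cdots\sigma_i),$$
where empty products are $1$. Composing our relation with $1\bt\tau_j^{-1}$, we find that $\langle f\rangle=0$ for an endomorphism of the form
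\begin{equation}\label{relation}
f=r_j\bt1_X-\sum_{i<j}(s_i\bt1_X)\,\sigma_{n-1}\,(t_i\bt1_X),\qquad s_i,t_i\in\End_V(X^{n-1}).
\end{equation}

\emph{Step 2: a coevaluation defined on $Z$.} For $h\in\End_V(X^n)$ put
$$[h]=(\ev_{n-1}\bt1_X)(1\bt h):Z\bt X\to X.$$
Then $\langle h\rangle=\ev\circ(1_{X'}\bt[h])$. So $[f]=0$ by Lemma \ref{nondeg}(2). Clearly $[r_j\bt1_X]=B\bt1_X$.

Now consider a term $h_i=(s_i\bt1_X)\sigma_{n-1}(t_i\bt1_X)$ of \eqref{relation}. By Lemma \ref{nondeg}(1), there is $u_i:(X')^{n-1}\bt X^{n-2}\to X'$ with $\langle s_i\rangle=\ev\circ(u_i\bt1_X)$. Let $u_i'=(u_i\bt1_X)(1\bt t_i):Z\to X'\bt X$. Then
$$[h_i]=(\ev\bt1_X)(1_{X'}\bt R_{X,X})(u_i'\bt1_X).$$
The hexagon identity and the naturality of $R$ with respect to $\ev$ give
$$(\ev\bt1_X)(1_{X'}\bt R_{X,X})(R_{X,X'}\bt1_X)=(\ev\bt1_X)R_{X,X'\bt X}=1_X\bt\ev.$$
So $[h_i]=(1_X\bt\ev)(R_{X,X'}^{-1}u_i'\bt1_X)$. With $g=\sum_{i<j}R_{X,X'}^{-1}u_i':Z\to X\bt X'$, the equation $[f]=0$ becomes
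\begin{equation}\label{snake1}
(1_X\bt\ev)(g\bt1_X)=B\bt1_X.
\end{equation}
We also have
\begin{equation}\label{snake2}
(\ev\bt1_{X'})(1_{X'}\bt g)=1_{X'}\bt B.
\end{equation}
Indeed, the bijection in Lemma \ref{nondeg}(1) sends the two sides to $(\ev\bt\ev)(1\bt g\bt1)$ and $\ev\circ(1\bt B\bt1)$, and these agree by \eqref{snake1}.

\emph{Step 3: descent to $V$.} We compute $(1_X\bt\ev\bt1_{X'})(g\bt g)$ in two ways, using \eqref{snake1} and using \eqref{snake2}. This gives
$$B\bt g=g\bt B:Z\bt Z\to X\bt X'.$$
By \eqref{units}, this means that for all $a,b\in Z$,
$$Y(B(a),x)g(b)=e^{xL(-1)}Y(B(b),-x)g(a).$$
Take $a\in\ker B$, and choose $b$ with $B(b)=\one$. Then $g(a)=0$. Hence $g=\coev\circ B$ for a homomorphism $\coev:V\to X\bt X'$. Since $B\bt1_X$ and $1_{X'}\bt B$ are surjective, \eqref{snake1} and \eqref{snake2} imply \eqref{snake}.
\end{proof}

\subsection{Exactness}
A submodule of a $C_1$-cofinite module is not known to be $C_1$-cofinite in general. So the usual proof that rigidity implies exactness needs a small modification.

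\begin{prop}\label{exact}
Let $X,X'\in\K$. The functors $-\bt X'$ and $-\bt X$ preserve short exact sequences of $C_1$-cofinite modules. For $W\in\K$ there is a linear isomorphism
$$\Ext^1(X,W)\simeq\Ext^1(V,W\bt X').$$
\end{prop}

\begin{proof}
Since $X''\simeq X$, it suffices to treat $-\bt X'$. This functor is right exact. Let $\iota:A\to B$ be an injective morphism in $\K$. Put $T=A\bt X'$, and let $\pi:T\to\overline T$ be the quotient by the kernel of $\iota\bt1_{X'}$. Then $\overline T\in\K$.

Let $\epsilon=1_A\bt\ev:T\bt X\to A$. We have $\iota\epsilon=(1_B\bt\ev)(\iota\bt1_{X'}\bt1_X)$, and $\iota$ is injective. So the intertwining operator $\epsilon\circ\Y_\bt$ vanishes when its first argument lies in $\ker\pi$. Thus $\epsilon=\bar\epsilon\circ(\pi\bt1_X)$ for some $\bar\epsilon:\overline T\bt X\to A$. By \eqref{snake},
$$1_T=(\epsilon\bt1_{X'})(1_T\bt\coev)=(\bar\epsilon\bt1_{X'})(1_{\overline T}\bt\coev)\circ\pi.$$
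Hence $\pi$ is injective, and so is $\iota\bt1_{X'}$.

By \eqref{snake}, the functor $-\bt X$ is left adjoint to $-\bt X'$. Both are exact, and $\K$ is closed under extensions. So the adjunction induces an isomorphism on $\Ext^1$. Explicitly, one applies $-\bt X'$ and pulls back along $\coev$. The inverse applies $-\bt X$ and pushes out along $1_W\bt\ev$.
\end{proof}

\section{Extensions and the convergence conditions}

\subsection{A section from an intertwining operator}
The next proposition is the source of convergence. Its proof does not use that $V$ is simple or self-contragredient.

\begin{prop}\label{section}
Let $U$ be an extension as in \eqref{ext}. Suppose there are an exact sequence of modules
$$0\longrightarrow M\longrightarrow E\stackrel{q}{\longrightarrow}V\longrightarrow0$$
and an intertwining operator $\Y$ of type $\binom{U}{E\,W_1}$ such that
\begin{equation}\label{lift}
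p\,\Y(a,x)=Y_{W_1}(q(a),x)\qquad(a\in E).
\end{equation}
If the integer $N$ does not exceed any integral weight of $M$, then $U\in\Ext^1_N(W_1,W_2)$.
\end{prop}

\begin{proof}
Let $\Y^\circ(a,x)=\sum_{n\in\Z}a_nx^{-n-1}$ be the part of $\Y(a,x)$ with integral powers of $x$ and no logarithms. The Jacobi identity only multiplies $\Y$ by integral powers of the variables, so $\Y^\circ$ still satisfies it. It need not have the $L(-1)$-derivative property, which we will not use. For homogeneous $a$, the operator $a_n$ raises weights by $\wt a-n-1$. By \eqref{lift}, we have $p\,a_n=q(a)_n$.

Choose $e\in E_{[0]}$ with $q(e)=\one$, and set
$$\psi=e_{-1}:W_1\to U.$$
Then $\psi$ preserves weights and $p\psi=\one_{-1}=1$. The commutator formula reads
$$v_j\psi-\psi v_j=\sum_{i\ge0}\binom ji(v_ie)_{j-i-1}.$$
Multiplying by $\zeta^{-j-1}$ and summing over $j$, we get
\begin{equation}\label{cocycle}
F_\psi(v,\zeta)=\sum_{i\ge0}\frac{(-1)^i}{i!}\frac{\partial^i}{\partial\zeta^i}\Big(\zeta^{-1}\Y^\circ(v_ie,\zeta)\Big).
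\end{equation}
The sum is finite. Each $v_ie$ lies in $M$, because $v_i\one=0$ for $i\ge0$. By Remark \ref{order}, it remains to show that $\Y^\circ(b,\zeta)\in\HH_N(W_1,W_2)$ for every $b\in M$ of integral weight. This series takes values in $W_2((\zeta))$ by \eqref{lift}, and its weight is $\wt b$.

\emph{Composability.} Put $n=k+l$. Choose $p_{ij},s_i,r_i,m\in\N$ so that
$$x^{p_{ij}}Y(v_i,x)v_j,\qquad x^{s_i}Y(v_i,x)b,\qquad x^{r_i}Y(v_i,x)w_1,\qquad x^m\Y^\circ(b,x)w_1$$
are power series. These numbers have the dependence required in Definition \ref{HN}. By the commutator formula, the series
$$\prod_i(z_i-\zeta)^{s_i}\prod_{i<j}(z_i-z_j)^{p_{ij}}\,Y(v_1,z_1)\cdots Y(v_k,z_k)\Y^\circ(b,\zeta)Y(v_{k+1},z_{k+1})\cdots Y(v_n,z_n)w_1$$
does not depend on the order of its $n+1$ operators. Here vertex operators act on $W_2$ to the left of $\Y^\circ$ and on $W_1$ to its right. Any one of the operators can thus be placed next to $w_1$. So after multiplication by $\zeta^m\prod_iz_i^{r_i}$, the series becomes some $g\in W_2[[z_1,\dots,z_n,\zeta]]$.

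By weights, $\langle w_2',g\rangle$ is a polynomial. The series \eqref{corr} for $\phi=\Y^\circ(b,\zeta)$ is an iterated Laurent series, with the variables in the order in which they occur. Hence it is the corresponding expansion of the rational function $f$ for which \eqref{poles} equals $\langle w_2',g\rangle$. This expansion converges absolutely in the required region.

\emph{The $N$-weight-degree condition.} We have seen that $f$ does not depend on the order of the operators, so we may take $k=n$. Write $f=f(v_1,\dots,v_n;b)$. The Jacobi identity gives
$$x^{s_n}\Y^\circ(Y(v_n,x)b,\zeta)w_1=\Big((z_n-\zeta)^{s_n}Y(v_n,z_n)\Y^\circ(b,\zeta)w_1\Big)\Big|_{z_n=\zeta+x}.$$
So the coefficient of $(z_n-\zeta)^{-j-1}$ in the Laurent expansion of $f$ at $z_n=\zeta$ is $f(v_1,\dots,v_{n-1};(v_n)_jb)$. Repeating this, we see that the successive expansion of $f$ in $z_n-\zeta,\dots,z_1-\zeta$ is
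$$\langle w_2',\Y^\circ\big(Y_M(v_1,z_1-\zeta)\cdots Y_M(v_n,z_n-\zeta)b,\zeta\big)w_1\rangle.$$
A monomial of total degree $d$ in the differences is attached to a vector in $M$ of weight $d+\sum_i\wt v_i+\wt b$. This vector is zero unless its weight is at least $N$. Therefore $\ord f\ge N-\sum_i\wt v_i-\wt b$, as required.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{main}
Let $V$ be a simple self-contragredient VOA of CFT type. Let $W_1$, $W_1'$ and $W_2$ be $C_1$-cofinite. Let $N\le0$ be an integer that does not exceed any integral weight of $W_2\bt W_1'$. Then
$$\Ext^1_N(W_1,W_2)=\Ext^1(W_1,W_2).$$
Consequently $\Ext^1(W_1,W_2)$ is in bijection with $\widehat H^1(V,\HH_N(W_1,W_2))$.
\end{thm}

\begin{proof}
We may assume $W_1\ne0$. Let $U$ be an extension as in \eqref{ext}. Then $U\in\K$. By Proposition \ref{exact}, the sequence
$$0\longrightarrow W_2\bt W_1'\longrightarrow U\bt W_1'\xrightarrow{\ p\bt1\ }W_1\bt W_1'\longrightarrow0$$
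is exact. The map $\coev:V\to W_1\bt W_1'$ of Theorem \ref{rigid} is nonzero, hence injective. Let $E\subseteq U\bt W_1'$ be the preimage of $\coev(V)$. Define $q:E\to V$ by $\coev(q(a))=(p\bt1)(a)$. Then $q$ is surjective with kernel $W_2\bt W_1'$.

Consider the morphism $1_U\bt\ev:(U\bt W_1')\bt W_1\to U$, and define
$$\Y(a,x)w=(1_U\bt\ev)\,\Y_\bt(a,x)w\qquad(a\in E,\ w\in W_1).$$
By naturality, \eqref{snake} and \eqref{units},
$$p\,\Y(a,x)w=(1_{W_1}\bt\ev)(\coev\bt1_{W_1})\,\Y_\bt(q(a),x)w=Y_{W_1}(q(a),x)w.$$
So $U\in\Ext^1_N(W_1,W_2)$ by Proposition \ref{section}. The last assertion follows from Theorem \ref{Qi}.
\end{proof}

\subsection{The category $\CC_N$}
A module $W$ belongs to the category $\CC_N$ of \cite{Q} if every submodule $W_2$ has a linear complement $W_1$ such that $\pi_{W_2}Y_W(v,\zeta)\pi_{W_1}\in\HH_N(W_1,W_2)$ for all $v\in V$. Here $\pi_{W_1},\pi_{W_2}$ are the projections, and $W_1$ is identified with $W/W_2$. As explained in \cite[Section 3.6]{Q}, this is the convergence hypothesis of the complete reducibility criterion in \cite{HQ}.

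\begin{cor}\label{CN}
Let $V$ be as in Theorem \ref{main}.
\begin{enumerate}
\item Let $\mathcal S$ be a finite set of simple modules $S$ with $S,S'\in\K$. Then there is $N$ such that $\CC_N$ contains every module of finite length whose composition factors lie in $\mathcal S$.
\item If $V$ is $C_2$-cofinite, there is $N$ such that $\CC_N$ contains every module, and $\Ext^1(W_1,W_2)\simeq\widehat H^1(V,\HH_N(W_1,W_2))$ for all modules $W_1,W_2$.
\end{enumerate}
\end{cor}

\begin{proof}
Choose $N\le0$ below the real parts of all weights of the modules $S\bt T'$ with $S,T\in\mathcal S$. Let $W_1,W_2$ have finite length, with composition factors in $\mathcal S$. Then $W_1,W_1',W_2\in\K$. By right exactness, every weight of $W_2\bt W_1'$ is a weight of some $S\bt T'$. So Theorem \ref{main} applies with this $N$. For (1), apply it to $W_1=W/W_2$, and take the image of the section as the complement.

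If $V$ is $C_2$-cofinite, it has finitely many simple modules, and all modules are $C_1$-cofinite and of finite length \cite{H-Cof}. So (2) follows by letting $\mathcal S$ be the set of all simple modules.
\end{proof}

\section{Extensions and screening currents}

\subsection{Extensions of the adjoint module}
Let $M$ be a module. For $m\in M$, define operators $m_n:V\to M$ by
\begin{equation}\label{skew}
\sum_{n\in\Z}m_nv\,x^{-n-1}=e^{xL(-1)}Y_M(v,-x)m.
\end{equation}
They satisfy $(L(-1)m)_n=-n\,m_{n-1}$. In particular $(L(-1)m)_0=0$.

\begin{defn}
A \emph{screening current} in $M$ is a vector $m\in M_{[1]}$ with $m_0V=0$. We denote by $\Scr(M)$ the quotient of the space of screening currents by its subspace $L(-1)M_{[0]}$.
\end{defn}

\begin{prop}\label{vacuum}
For every module $M$ there is a linear isomorphism $\Ext^1(V,M)\simeq\Scr(M)$.
\end{prop}

\begin{proof}
Let $E$ be an extension of $V$ by $M$, and let $e\in E_{[0]}$ lift $\one$. Then $L(-1)e$ lies in $M_{[1]}$ and has vanishing zero mode. Its class in $\Scr(M)$ does not depend on $e$, and it is compatible with Baer sums and scalar multiples. If the class is zero, we can choose $e$ with $L(-1)e=0$. Then $v\mapsto v_{-1}e$ splits $E$. So we have an injective linear map $\Ext^1(V,M)\to\Scr(M)$.

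For surjectivity we use Li's $\Delta$-operator \cite{L2}, as in \cite{AM}. Let $m$ be a screening current. The space $A=V\oplus M$ is a vertex algebra in which $M$ is an ideal of square zero, acting on $V$ by \eqref{skew}. We have $m_0A=0$. Put
$$\Delta(x)=1+\delta(x),\qquad\delta(x)=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}x^{-k}m_k=\sum_{k\ge1}\frac{1}{k!}\frac{d^k\log x}{dx^k}\,m_k.$$
Then $\Delta(x)A\subseteq A[x^{-1}]$, $\Delta(x)\one=\one$ and $[L(-1),\Delta(x)]=-\frac d{dx}\Delta(x)$. Since $m_0=0$, the commutator formula reads
$$[m_k,Y(u,x_0)]=\sum_{j\ge1}\binom kjx_0^{k-j}Y(m_ju,x_0).$$
Taylor's formula now gives $[\delta(x_2),Y(u,x_0)]=Y(\delta(x_2+x_0)u,x_0)$. As $M$ has square zero, it follows that
$$\Delta(x_2)Y(u,x_0)=Y(\Delta(x_2+x_0)u,x_0)\Delta(x_2).$$
By \cite[Proposition 2.1]{L2}, these properties of $\Delta$ imply that $Y_E(v,x)=Y(\Delta(x)v,x)$ is a weak $V$-module structure on the space $E=A$. Since $m$ has weight one, it respects the grading. It makes $E$ an extension of $V$ by $M$.

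We compute the class of $E$ using the lift $\one\in A$. Let $\omega$ be the conformal vector, and let $\equiv$ denote congruence modulo $L(-1)M_{[0]}$. Then
$$\Res_xY_E(\omega,x)\one=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}L(-1)^{k-1}m_k\omega\equiv m_1\omega\equiv L(0)m,$$
where the last step uses \eqref{skew}. Again by \eqref{skew},
$$0=m_0\omega=L(-1)\big(L(0)m-m+L(-1)m'\big)$$
for some $m'\in M_{[0]}$. A vector of weight one that is killed by $L(-1)$ is zero. So $L(0)m\equiv m$, and $E$ maps to the class of $m$.
\end{proof}

\subsection{The general case}
Propositions \ref{exact} and \ref{vacuum} give the following.

\begin{thm}\label{Ext-Scr}
Let $V$, $W_1$ and $W_2$ be as in Theorem \ref{main}. Then
$$\Ext^1(W_1,W_2)\simeq\Scr(W_2\bt W_1').$$
In particular, $\dim\Ext^1(W_1,W_2)\le\dim(W_2\bt W_1')_{[1]}<\infty$.
\end{thm}

\begin{rema}
Let $V$ be the Heisenberg VOA of rank $r$, and let $W_1=W_2$ be a Fock module. Then $W_2\bt W_1'=V$, and every vector of weight one is a screening current. We recover the $r$-dimensional space of self-extensions obtained by varying the highest weight.
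\end{rema}

\section{Affine VOAs at nonadmissible levels}

\subsection{A criterion for reductivity}

\begin{prop}\label{reductive}
Suppose that $X'\in\K$ for every simple $X\in\K$, and that $L(-1)E_{[0]}=0$ for every $E\in\K$. Then every object of $\K$ is a finite direct sum of simple modules.
\end{prop}

\begin{proof}
We first show that every surjection $p:U\to X$ in $\K$ with $X$ simple splits. The map $p\bt1:U\bt X'\to X\bt X'$ is surjective. So $\coev(\one)$ has a preimage $e$ of weight zero. By hypothesis $L(-1)e=0$. Hence there is a homomorphism $f:V\to U\bt X'$ with $f(\one)=e$, and $(p\bt1)f=\coev$. By \eqref{snake}, the homomorphism $(1_U\bt\ev)(f\bt1_X):X\to U$ is a section of $p$.

A nonzero $U\in\K$ is finitely generated, so it has a simple quotient $X$. Thus $U\simeq X\oplus U_1$ with $c(U_1)<c(U)$. The result follows by induction on $c(U)$.
\end{proof}

\subsection{Complete reducibility}
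Let $\g$ be a finite-dimensional simple Lie algebra with dual Coxeter number $h^\vee$. For $k\ne-h^\vee$, let $L_k(\g)$ be the simple affine VOA of level $k$, with the Sugawara conformal vector. It is of CFT type, and $L(1)$ kills its weight-one space. So it is self-contragredient by \cite{L1}.

\begin{thm}\label{affine}
Let $k+h^\vee$ be a positive real number. Then every $L_k(\g)$-module is a direct sum of simple modules. The finitely generated modules form a semisimple rigid braided tensor category.
\end{thm}

\begin{proof}
A finitely generated module $U$ is generated by a finite-dimensional $\g[t]$-stable subspace $T$. Then $U$ is spanned by the vectors obtained from $T$ by applying negative modes of $\g$. So $U=T+C_1(U)$. Thus $\K$ is exactly the category of finitely generated modules. In particular, it contains every simple module and its contragredient.

Let $E\in\K$ with $E_{[0]}\ne0$, and let $n\le0$ be the lowest integral weight of $E$. Then $E_{[n]}$ is a finite-dimensional $\g$-module killed by $t\g[t]$. On it, $L(0)$ acts as the Casimir operator divided by $2(k+h^\vee)$. The Casimir operator is positive on every nontrivial irreducible finite-dimensional $\g$-module. Hence $n=0$ and $\g$ acts trivially on $E_{[0]}$. So $\g[t]$ kills $E_{[0]}$, and the Sugawara formula gives $L(-1)E_{[0]}=0$.

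By Proposition \ref{reductive}, every finitely generated module is completely reducible. Every module is the sum of its finitely generated submodules, so it is completely reducible as well. The last assertion follows from Theorems \ref{Huang} and \ref{rigid}.
\end{proof}

\begin{rema}
Complete reducibility for $k\notin\Q$ is classical \cite{KL}. Together with Theorem \ref{affine}, it shows that nonsplit extensions at a noncritical level can occur only when $k+h^\vee$ is a negative rational number. At those levels, Theorems \ref{main} and \ref{Ext-Scr} apply to all modules of finite length. Our modules have finite-dimensional weight spaces, so we make no claim about general weight modules for the affine Lie algebra.
\end{rema}

\section{An example where convergence fails}\label{sec-failure}

The sets $\Ext^1_N$ are defined in \cite{Q} for any meromorphic open-string vertex algebra, with a grading operator in place of $L(0)$. In this section we show that they do not always exhaust $\Ext^1$, even for a grading-restricted vertex algebra.

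\subsection{The vertex algebra and the extension}
Let $\g=\C a\oplus\C b$ with $[a,b]=b$, and let $V$ be its universal affine vertex algebra of level zero. It is generated by fields $a(z)$ and $b(z)$ of weight one, with
$$[a_m,b_n]=b_{m+n},\qquad[a_m,a_n]=[b_m,b_n]=0.$$
Let $P=\C[b_{-1},b_{-2},\dots]\one$. This is a module for the Lie algebra $\mathfrak p$ spanned by the $a_m$ with $m\ge0$ and all the $b_n$. The module $V=\C[a_{-1},a_{-2},\dots]\otimes P$ is induced from it.

Let $P_l\subseteq P$ be the part of degree $l$ in the $b_{-n}$. We identify its graded dual with the ring $\Lambda_l$ of symmetric polynomials in $w_1,\dots,w_l$ by
$$f(w_1,\dots,w_l)=\langle f,b(w_1)\cdots b(w_l)\one\rangle.$$
We extend each $f\in\Lambda_l$ to a functional on $V$ that vanishes on $P_{l'}$ for $l'\ne l$ and on $a_mV$ for $m<0$. Since $[a_m,b(w)]=w^mb(w)$, we have
\begin{equation}\label{powersum}
f\circ a_m=\mathsf p_mf\quad(m\ge0),\qquad\text{where }\mathsf p_m=w_1^m+\dots+w_l^m.
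\end{equation}

Put $D_l=\prod_{i<j}(w_i-w_j)^{2l}$. Let $J_l\subseteq P_l$ be the annihilator of the ideal $D_l\Lambda_l$, and let $J=\coprod_lJ_l$. By \eqref{powersum}, $J$ is stable under the $a_m$ with $m\ge0$. The $b_n$ with $n\ge0$ kill $P$. The $b_n$ with $n<0$ also preserve $J$, because the coefficient of any power of $w_{l+1}$ in an element of $D_{l+1}\Lambda_{l+1}$ lies in $D_l\Lambda_l$. So $J$ is a $\mathfrak p$-submodule, and
$$I=\C[a_{-1},a_{-2},\dots]\otimes J$$
is a graded submodule of $V$. Every element of $D_l\Lambda_l$ vanishes on $I$.

\subsection{Failure of composability}

\begin{thm}\label{failure}
Let $p:V\to V/I$ be the quotient map. There is no weight-preserving section $\psi$ of $p$ for which $F_\psi(b,\zeta)$ satisfies the composability condition. In particular, the extension $V$ of $V/I$ by $I$ does not lie in $\Ext^1_N(V/I,I)$ for any $N$.
\end{thm}

\begin{proof}
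Suppose that such a $\psi$ exists. Define a linear map $\rho:\Lambda_l\to\Lambda_l$ by
$$\rho(f)(w_1,\dots,w_l)=\langle f,\psi\,b(w_1)\cdots b(w_l)p(\one)\rangle.$$
It preserves degrees. The functional $f\circ\psi\circ p$ kills $J_l$, so $\rho(f)$ is divisible by $D_l$. Since $D_l$ vanishes on $I$, we have $\rho(D_l)=D_l$.

Let $1_l\in\Lambda_l$ be the constant polynomial $1$, and consider the series
$$K=\langle1_l,a(z_1)\cdots a(z_l)\,\psi\,b(w_1)\cdots b(w_l)p(\one)\rangle.$$
By \eqref{powersum},
\begin{equation}\label{K}
K=\sum_{m_1,\dots,m_l\ge0}\rho(\mathsf p_{m_1}\cdots\mathsf p_{m_l})\,z_1^{-m_1-1}\cdots z_l^{-m_l-1}.
\end{equation}
So $K$ is homogeneous of degree $-l$, and its coefficients as a series in the $z_i$ are polynomials divisible by $D_l$.

On the other hand,
$$\psi\,b(w_1)\cdots b(w_l)=b(w_1)\cdots b(w_l)\,\psi-\sum_{j=1}^lb(w_1)\cdots b(w_{j-1})F_\psi(b,w_j)b(w_{j+1})\cdots b(w_l).$$
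Since $\psi p(\one)=\one$, the first term contributes $\prod_i\sum_j(z_i-w_j)^{-1}$ to $K$. The other terms contribute series of the form \eqref{corr} that involve only $a$, $b$, $F_\psi(b,\zeta)$ and $p(\one)$. Let $\Pi$ be the product of the $2l$ variables $z_i,w_j$ and of all their pairwise differences. By the composability condition, there is $s\in\N$, independent of $l$, such that $K$ is the expansion of a rational function $G/\Pi^s$ with $G$ a polynomial.

The degree of $\Pi$ is $l(2l+1)$, so $G=\Pi^sK$ has degree at most $sl(2l+1)$. By \eqref{K}, $G$ is divisible by $D_l$, which has degree $l^2(l-1)$. For large $l$ this forces $G=0$, and hence $K=0$. So $\rho$ kills all the products $\mathsf p_{m_1}\cdots\mathsf p_{m_l}$.

These products span $\Lambda_l$. Indeed, $\mathsf p_0=l$, and a monomial symmetric function with at most $l$ parts is a polynomial of degree at most $l$ in the power sums. Thus $\rho=0$, which contradicts $\rho(D_l)=D_l$.
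\end{proof}

\begin{rema}
The vertex algebra in this example is not simple and has no conformal vector. We do not know whether the convergence conditions can fail for a VOA. By Proposition \ref{section}, they hold for any extension along which the vertex operator map of $W_1$ lifts to an intertwining operator as in \eqref{lift}. It would be interesting to decide whether such a lift always exists when $V$ is simple, with no cofiniteness assumption on the modules.
\end{rema}

\begin{thebibliography}{CvEGH}

\bibitem[AKMPP]{AKMPP} D. Adamovi\'c, V. G. Kac, P. M\"oseneder Frajria, P. Papi and O. Per\v{s}e, An application of collapsing levels to the representation theory of affine vertex algebras, \emph{Int. Math. Res. Not.} (2020), 4103--4143.

\bibitem[AM]{AM} D. Adamovi\'c and A. Milas, Lattice construction of logarithmic modules for certain vertex operator algebras, \emph{Selecta Math.} \textbf{15} (2009), 535--561.

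\bibitem[APV]{APV} D. Adamovi\'c, O. Per\v{s}e and I. Vukorepa, On the representation theory of the vertex algebra $L_{-5/2}(sl(4))$, \emph{Commun. Contemp. Math.} \textbf{25} (2023).

\bibitem[A]{A} T. Arakawa, Rationality of admissible affine vertex algebras in the category $\mathcal O$, \emph{Duke Math. J.} \textbf{165} (2016), 67--93.

\bibitem[CvEGH]{CvEGH} T. H. Cardoso, J. van Ekeren, J. Guzman and R. Heluani, Chiral homology of the projective line and extensions of vertex algebra modules, arXiv:2408.06444.

\bibitem[CY]{CY} T. Creutzig and J. Yang, Tensor categories of affine Lie algebras beyond admissible levels, \emph{Math. Ann.} \textbf{380} (2021), 1991--2040.

\bibitem[EP]{EP} P. Etingof and D. Penneys, Rigidity of non-negligible objects of moderate growth in semisimple braided categories, arXiv:2412.17681.

\bibitem[H1]{H-Cof} Y.-Z. Huang, Cofiniteness conditions, projective covers and the logarithmic tensor product theory, \emph{J. Pure Appl. Algebra} \textbf{213} (2009), 458--475.

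\bibitem[H2]{H-Coh} Y.-Z. Huang, A cohomology theory of grading-restricted vertex algebras, \emph{Comm. Math. Phys.} \textbf{327} (2014), 279--307.

\bibitem[H3]{H-Conv} Y.-Z. Huang, Convergence in conformal field theory, arXiv:2204.04409.

\bibitem[H4]{H-C1} Y.-Z. Huang, $C_1$-cofiniteness and vertex tensor categories, arXiv:2509.10737.

\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory, II: Logarithmic formal calculus and properties of logarithmic intertwining operators, arXiv:1012.4196.

\bibitem[HQ]{HQ} Y.-Z. Huang and F. Qi, The first cohomology, derivations and the reductivity of a (meromorphic open-string) vertex algebra, \emph{Trans. Amer. Math. Soc.} \textbf{373} (2020), 7817--7868.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, Tensor structures arising from affine Lie algebras, I, II, \emph{J. Amer. Math. Soc.} \textbf{6} (1993), 905--947, 949--1011.

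\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their Representations}, Progress in Mathematics 227, Birkh\"auser, Boston, 2004.

\bibitem[L1]{L1} H. Li, Symmetric invariant bilinear forms on vertex operator algebras, \emph{J. Pure Appl. Algebra} \textbf{96} (1994), 279--297.

\bibitem[L2]{L2} H. Li, The physics superselection principle in vertex operator algebra theory, \emph{J. Algebra} \textbf{196} (1997), 436--457.

\bibitem[Mc]{Mc} R. McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, arXiv:2611.17732.

\bibitem[N]{N} W. Nahm, Quasi-rational fusion products, \emph{Internat. J. Modern Phys. B} \textbf{8} (1994), 3693--3702.

\bibitem[Q1]{Q-Coh} F. Qi, On the cohomology of meromorphic open-string vertex algebras, \emph{New York J. Math.} \textbf{25} (2019), 467--517.

\bibitem[Q2]{Q} F. Qi, On the extensions of the left modules for a meromorphic open-string vertex algebra, I, arXiv:2207.03702.

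\end{thebibliography}

\end{document}
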